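\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}{Definition}[subsection]
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newenvironment{pf}{\par\noindent Proof:}{ Q.E.D.\par\medskip}

\begin{document}
\title{A Short Proof that Quantum Induction Preserves Unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hongyu He proved that two theta correspondences between real orthogonal and symplectic groups can be composed to produce unitary representations, provided that the sizes of the groups satisfy certain inequalities (\cite{comp}). We give a short proof of his theorem, including the positivity and irreducibility statements that he quotes from earlier papers. The growth estimate comes from one inequality summed over a triangle. Positivity comes from the Schur test and the spectral theorem. The only inputs are Howe's duality theorem and textbook facts.
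\end{abstract}

\section{Introduction}
Theta correspondence is one of the few general tools for building irreducible unitary representations of classical groups. Howe established the correspondence over $\mb R$ (\cite{howe}). Jian-Shu Li then introduced a Hermitian form $(,)_\pi$, given by an integral of matrix coefficients, and used it to show that unitarity is preserved in the stable range (\cite{li}). In \cite{comp}, Hongyu He went beyond the stable range and lifted unitary representations along the strings
$$O(p,q)\to Sp_{2n}(\mb R)\to O(p',q'),\qquad Sp_{2n}(\mb R)\to O(p,q)\to Sp_{2n'}(\mb R).$$
He named the process quantum induction.

The original proof has three parts. Irreducibility is taken from \cite{theta}. Positivity of $(,)_\pi$ is taken from \cite{unit}. There the form is decomposed along the generic orbits of a mixed model, and each orbital integral is treated by approximating positive definite functions, using two theorems of Cowling, Haagerup and Howe (\cite{chh}). Finally, Sections 4--6 of \cite{comp} bound the matrix coefficients of the first lift. This is done through a family of integrals, a system of linear inequalities, and an algorithm $L(p,n)$ that solves the system.

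The closest later work is that of Barbasch, Ma, Sun and Zhu (Theorem 6.15 of \cite{bmsz}; see also \cite{zhu}). Their proof of positivity needs no orbits. They factor the oscillator representation and apply a theorem of Harris, Li and Sun (Theorem A.5 of \cite{hls}) about representations weakly contained in $L^2(G)$, again relying on \cite{chh}. For tempered representations and dual pairs of equal rank, the growth of the lift is estimated by Z.~Li and Wang (\cite{lw}).

In this paper we attach a number $\nu$ to each ordered dual pair and prove that {\it unitary representations of growth $\nu$ lift to unitary representations of the same growth $\nu$}. The inequalities between the sizes of the three groups say that $\nu$ does not decrease along the string, so He's theorem follows at once. One argument covers both directions and both parities. It rests on two lemmas. Lemma \ref{triangle}, an inequality with a three-line proof, replaces the integrals and the algorithm of \cite{comp}. Lemma \ref{positive} proves positivity by comparing two bounded self-adjoint operators. It uses no orbits, no weak containment, no approximation of positive definite functions and no bounds in terms of $K$-types. No result of \cite{comp}, \cite{theta}, \cite{unit}, \cite{bmsz}, \cite{hls} or \cite{chh} is assumed.

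Several ideas are borrowed. Factoring the oscillator representation goes back to \cite{li} and \cite{unit}. We factor it as in \cite{bmsz}, where growth is also measured by one parameter. Lemma \ref{positive} is a variant of the theorem of Harris, Li and Sun. Its proof combines Herz's bound for convolution operators (\cite{herz}) with the device of taking high powers, which comes from the proof of Theorem 1 of \cite{chh}. Lemma \ref{triangle} amounts to one explicit choice of the weights over which He optimizes. The passage from positivity to irreducibility is well known (see for example \cite{lw}).

As in \cite{comp}, we do not decide when $(,)_\pi$ is nonzero.

\section{Main Results}
\subsection{Notations}
Let $(G,G')$ be one of the ordered dual pairs $(O(p,q),Sp_{2n}(\mb R))$ and $(Sp_{2n}(\mb R),O(p,q))$. Let $V$ and $V'$ be the standard modules. We attach three numbers to $G$:
$$\begin{array}{c|ccc}
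G & d=\dim V & r & \kappa\\ \hline
O(p,q) & p+q & \min(p,q) & \frac{p+q}{2}\\
Sp_{2n}(\mb R) & 2n & n & n+1
\end{array}$$
In both cases $r$ is the real rank, and the half sum of the positive restricted roots is
$$\rho=(\kappa-1,\kappa-2,\ldots,\kappa-r).$$
Objects attached to $G'$ carry a prime. Put
\begin{equation}\label{nu}
\nu(G,G')=\frac{d'}{2}-\kappa=\kappa'-1-\frac d2 .
\end{equation}
This is $n-\frac{p+q}{2}$ when $G$ is orthogonal, and $\frac{p+q}{2}-n-1$ when $G$ is symplectic.

Realize $G$ by matrices in the usual way, so that it is stable under transposition. The singular values of $g\in G$ are $e^{\pm t_1},\ldots,e^{\pm t_r}$, together with $1$ taken $d-2r$ times. Here $t=t(g)$ lies in the cone
$$\f a^+=\{t\in\mb R^r\mid t_1\geq\cdots\geq t_r\geq0\}.$$
We write
$$|g|=|t|=\sum_i t_i,\qquad \rho(g)=\rho(t)=\sum_i(\kappa-i)t_i .$$
Note that $t(g^{-1})=t(g)$. Since $|g|=\log\|\wedge^r g\|$, we have $|gh|\leq|g|+|h|$. Functions on $G$ are also regarded as functions on its finite covers. The letter $C$ denotes constants that may change from line to line, and $x_+=\max(x,0)$.

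Let $Mp$ be the metaplectic cover of $Sp(V\otimes V')$. The preimages $MG$ and $MG'$ of $G$ and $G'$ commute. Let $K$, $K'$ and $\mathbf K$ be the standard maximal compact subgroups of $MG$, $MG'$ and $Mp$. Let $\omega$ be the oscillator representation in a Schr\"odinger model. Its smooth vectors form the Schwartz space $\mc S$, and its Harish-Chandra module $\mc P$ is dense in $\mc S$. An irreducible representation $\pi$ is identified with its Harish-Chandra module, so its vectors are $K$-finite. Its complex conjugate is $\pi^c$.

\subsection{The Form $(,)_\pi$ and the Range $\mc R_{ss}$}
For $x,y\in\mb R^r$, write $x\preceq y$ if $\sum_{i\leq j}x_i\leq\sum_{i\leq j}y_i$ for all $j$. Let $\nu=\nu(G,G')$. The set $\mc R_{ss}(G,G')$ consists of the irreducible admissible representations of $MG$ all of whose leading exponents $v$ satisfy
\begin{equation}\label{ss}
\Re(v)+\rho\preceq(\nu,\ldots,\nu).
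\end{equation}
For the two orders of the pair, these are the sets $\mc R_{ss}(p,q;2n)$ and $\mc R_{ss}(2n;p,q)$ of \cite{comp}.

For a unitary $\pi\in\mc R_{ss}(G,G')$, Li's form on $\mc P\otimes\pi^c$ is
\begin{equation}\label{form}
(\phi\otimes v,\psi\otimes u)_\pi=\int_{MG}(\omega(g)\phi,\psi)\,(u,\pi(g)v)\,dg .
\end{equation}
In other words, $(x,y)_\pi=\int_{MG}((\omega\otimes\pi^c)(g)x,y)\,dg$. As in \cite{comp}, $\theta_s(\pi)$ denotes the theta lift $\theta(\pi)$ if this form is nonzero, and the zero (NULL) representation otherwise. We write $\theta_s(p,q;2n)$ or $\theta_s(2n;p,q)$ to display the pair.

Two lifts are composed under the usual identifications (see \cite{ab}). The cover $MSp_{2n}(\mb R)$ depends only on the parity of $p+q$. Genuine representations of any $MO(p,q)$ are identified with representations of $O(p,q)$ by twisting with a unitary character. Such a twist affects neither unitarity nor the absolute values of matrix coefficients.

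\subsection{Growth under a Single Lift}
\begin{defn}
Let $\nu\in\mb R$. An irreducible unitary representation $\pi$ of $MG$ has growth $\nu$ if for all $u,v\in\pi$ and all $\ve>0$ there is a $C$ such that
$$|(\pi(g)u,v)|\leq C\,e^{-\rho(g)+(\nu+\ve)|g|}\qquad(g\in MG).$$
\end{defn}
This condition becomes weaker as $\nu$ increases. It is the standard reformulation of (\ref{ss}), recalled in Theorem \ref{standard}.

\begin{thm}\label{one}
Suppose $\nu=\nu(G,G')\geq-1$. Let $\pi$ be an irreducible unitary representation of $MG$ of growth $\nu$. Then $(,)_\pi$ converges absolutely and is positive semidefinite. If it is nonzero, then $\mc P\otimes\pi^c$ modulo the radical is isomorphic to $\theta(\pi)$, and this is an irreducible unitary representation of $MG'$ of growth $\nu$.
\end{thm}

\subsection{Quantum Induction}
\begin{thm}[Main Theorem, He \cite{comp}]\label{main}\mbox{}
\begin{itemize}
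\item Assume $q'\geq p'>n$, $\ p+q\equiv p'+q'\pmod 2$, and
$$p'+q'-2n\geq 2n-(p+q)+2\geq1 .$$
If $\pi\in\mc R_{ss}(p,q;2n)$ is unitary and $(,)_\pi\neq0$, then
\begin{enumerate}
\item the lift $\pi'=\theta_s(p,q;2n)(\pi)$ is unitary;
\item $\pi'$ belongs to $\mc R_{ss}(2n;p',q')$;
\item $\theta_s(2n;p',q')(\pi')$ is irreducible and unitary, or zero.
\end{enumerate}
\item Assume $n<p\leq q$ and
$$2n'-p-q+2\geq p+q-2n .$$
If $\pi\in\mc R_{ss}(2n;p,q)$ is unitary and $(,)_\pi\neq0$, then
\begin{enumerate}
\item the lift $\pi'=\theta_s(2n;p,q)(\pi)$ is unitary;
\item $\pi'$ belongs to $\mc R_{ss}(p,q;2n')$;
\item $\theta_s(p,q;2n')(\pi')$ is irreducible and unitary, or zero.
\end{enumerate}
\end{itemize}
\end{thm}
In the second half, Theorem 2.4.1 of \cite{comp} has the misprint $\pi\in\mc R_{ss}(p,q;2n)$. We follow the restatement in Theorem 7.2.1 of that paper.

\section{Theta Correspondence and Matrix Coefficients}
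The two theorems in this section are the results that we quote.

\subsection{Howe's Theorem}
The first is the theorem that defines $\theta$.
\begin{thm}[\cite{howe}, Theorem 2.1]\label{duality}
Let $\pi$ be an irreducible $(\f g,K)$-module. Let $\mc N$ be the intersection of the kernels of all $(\f g,K)$-maps $\mc P\to\pi$. Then $\mc P/\mc N\cong\pi\otimes\Theta(\pi)$, where $\Theta(\pi)$ is an admissible $(\f g',K')$-module of finite length. If $\Theta(\pi)\neq0$, it has a unique maximal proper submodule. The quotient by this submodule is $\theta(\pi)$.
\end{thm}

\subsection{Growth of Matrix Coefficients}
\begin{thm}\label{standard}
The following hold for $G$ and its finite covers.
\begin{enumerate}
\item For measurable $F\geq0$ on $\f a^+$,
$$\int F(t(g))\,dg\leq C\int_{\f a^+}F(t)\,e^{2\rho(t)}\,dt .$$
\item Harish-Chandra's spherical function $\Xi$ is continuous and positive. For the probability Haar measure $dk$, and for every $\ve>0$,
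$$\int_K\Xi(xky)\,dk=\Xi(x)\,\Xi(y),\qquad \Xi(g)\leq C_\ve\,e^{-\rho(g)+\ve|g|}.$$
\item Let $\nu\in\mb R$. An irreducible unitary representation has growth $\nu$ if and only if all its leading exponents satisfy (\ref{ss}).
\end{enumerate}
\end{thm}
See Chapters V, VII and VIII of \cite{knapp}, Chapter 4 of \cite{wallach}, and \cite{cm}. For the third statement, note that (\ref{ss}) means $\Re v(t)\leq-\rho(t)+\nu|t|$ on $\f a^+$. The asymptotic expansions, including those along the walls, bound each matrix coefficient on the closed Weyl chamber by a polynomial times $\max_v e^{\Re v(t)}$. Conversely, each leading exponent occurs in the expansion of some coefficient. For $O(p,p)$, the cone $\f a^+$ is half of a chamber, and these facts are applied on that half.

\subsection{Oscillator Representation}
The next estimate is standard. Define a continuous norm on $\mc S$ by
$$\|\phi\|_*=\sup_{k\in\mathbf K}\big(\|\omega(k)\phi\|_{L^1}+\|\omega(k)\phi\|_{L^\infty}\big).$$
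\begin{lem}\label{osc}
Let $g\in MG$, $g'\in MG'$, $t=t(g)$ and $s=t(g')$. For $\phi,\psi\in\mc S$,
$$|(\omega(gg')\phi,\psi)|\leq\|\phi\|_*\|\psi\|_*\exp\Big(-\frac{d'}{2}|t|-\sum_{i=1}^r\sum_{j=1}^{r'}(s_j-t_i)_+-\Big(\frac d2-r\Big)|s|\Big).$$
In particular, $|(\omega(g)\phi,\psi)|\leq\|\phi\|_*\|\psi\|_*\,e^{-d'|g|/2}$.
\end{lem}
\begin{pf}
Let $a_1^{\pm1},\ldots,a_N^{\pm1}$, with $a_l\geq1$, be the singular values of $gg'$ on $V\otimes V'$, and let $D=\prod a_l$. By the Cartan decomposition of $Mp$, we have $gg'=k_1ak_2$ with $k_1,k_2\in\mathbf K$ and
$$(\omega(a)\phi)(x)=D^{1/2}\phi(a_1x_1,\ldots,a_Nx_N).$$
The operator $\omega(a)$ multiplies $L^1$ norms by $D^{-1/2}$. Pairing $L^1$ with $L^\infty$ gives $|(\omega(gg')\phi,\psi)|\leq D^{-1/2}\|\phi\|_*\|\psi\|_*$.

The singular values of $gg'$ are the products of those of $g$ and those of $g'$. Since $(t_i+s_j)+|t_i-s_j|=2\max(t_i,s_j)$,
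$$\frac12\log D=\sum_{i,j}\max(t_i,s_j)+\Big(\frac{d'}2-r'\Big)|t|+\Big(\frac d2-r\Big)|s| .$$
Now substitute $\max(t_i,s_j)=t_i+(s_j-t_i)_+$.
\end{pf}

\section{The Twisted Integral}
\subsection{Summing over a Triangle}
\begin{lem}\label{triangle}
For $t\in[0,\infty)^r$, $s\in[0,\infty)^{r'}$ and $0\leq\alpha\leq1$,
$$\sum_{i=1}^r i\,t_i+\sum_{i=1}^r\sum_{j=1}^{r'}(s_j-t_i)_+\ \geq\ \sum_{j=1}^{r'}(r+1-j)s_j+\alpha(|t|-|s|).$$
\end{lem}
\begin{pf}
Put $s_j=0$ for $j>r'$. Discarding the terms with $j>i$ turns the left side into $\sum_{1\leq j\leq i\leq r}\max(t_i,s_j)$. Bound the maximum below by $s_j$ if $j<i$, and by $s_i+\alpha(t_i-s_i)$ if $j=i$. The result is
$$\sum_{j\leq r}(r+1-j)s_j+\alpha\sum_{i\leq r}(t_i-s_i).$$
This is at least the right side, where the $s_j$ with $j>r$ have nonpositive coefficients.
\end{pf}

\subsection{The Estimate}
\begin{thm}\label{estimate}
Let $\pi$ have growth $\nu=\nu(G,G')$. Fix $u,v\in\pi$ and $0<\ve\leq\frac12$. There is a $C$ such that, for all $\phi,\psi\in\mc S$ and $g'\in MG'$,
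$$\int_{MG}|(\omega(gg')\phi,\psi)\,(u,\pi(g)v)|\,dg\leq C\,\|\phi\|_*\|\psi\|_*\,e^{-\rho'(g')+(\nu+2\ve)|g'|}.$$
\end{thm}
\begin{pf}
Let $s=t(g')$. Multiply the bound of Lemma \ref{osc}, the bound $Ce^{-\rho(t)+(\nu+\ve)|t|}$ for $\pi$, and the density $e^{2\rho(t)}$. By (\ref{nu}), the linear term in $t_i$ has coefficient
$$-\frac{d'}2+(\kappa-i)+\nu+\ve=-i+\ve .$$
So the integral is at most $C\|\phi\|_*\|\psi\|_*$ times
$$\int_{\f a^+}\exp\Big(\ve|t|-\sum_i i\,t_i-\sum_{i,j}(s_j-t_i)_+-\Big(\frac d2-r\Big)|s|\Big)\,dt .$$
By Lemma \ref{triangle} with $\alpha=2\ve$, this is at most
$$\exp\Big(-\sum_j\Big(\frac d2+1-j\Big)s_j+2\ve|s|\Big)\int_{\f a^+}e^{-\ve|t|}\,dt .$$
The last integral is finite, and $\frac d2+1-j=(\kappa'-j)-\nu$ by (\ref{nu}).
\end{pf}
Taking $g'=1$, we see that (\ref{form}) converges absolutely on all of $\mc S\otimes\pi^c$ and is continuous in $(\phi,\psi)$. The form is Hermitian because $MG$ is unimodular. It is $MG'$-invariant because $MG'$ commutes with $MG$.

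\section{Positivity}
\subsection{A Lemma on Tensor Products}
\begin{lem}\label{positive}
Let $\sigma$ and $\tau$ be unitary representations of a finite cover $\hat G$ of $G$, on Hilbert spaces $H_\sigma$ and $H_\tau$. Let $U\subset H_\sigma$ and $W\subset H_\tau$ be finite dimensional subspaces, with orthogonal projections $P_U$ and $P_W$. Put $f(g)=P_U\sigma(g)|_U$ and $h(g)=P_W\tau(g)|_W$. Suppose that for some $\delta>0$,
$$\|f(g)\|\leq b(g):=Ce^{-\rho(g)-\delta|g|},\qquad\|h(g)\|\leq Ce^{-\rho(g)}.$$
Then for every $w\in U\otimes W$,
$$\int_{\hat G}((\sigma\otimes\tau)(g)w,w)\,dg\geq0 .$$
\end{lem}
\begin{pf}
The integral converges absolutely by Theorem \ref{standard}(1). By parts (1) and (2) of that theorem,
$$\beta=\int b\,\Xi\,dg<\infty,\qquad\mbox{so}\qquad \eta_R=\int_{|g|>R}b\,\Xi\,dg\to0\quad(R\to\infty).$$
For $0<R\leq\infty$, define $T_R$ on $L^2(\hat G,U\otimes W)$, and for $R<\infty$ define $A_R$ on $U\otimes H_\tau$, by
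$$(T_R\xi)(x)=\int_{|g|\leq R}(f(g)\otimes1)\,\xi(xg)\,dg,\qquad A_R=\int_{|g|\leq R}f(g)\otimes\tau(g)\,dg .$$
Both are symmetric, since $f(g^{-1})=f(g)^*$, and $A_R$ is bounded. The integral in question is $\lim_{R\to\infty}(A_Rw,w)$. We bound $T_R$ from below and then transfer the bound to $A_R$.

{\bf Step 1.} The kernel $b(x^{-1}y)$ is symmetric. Since $b$ is left $K$-invariant,
$$\int b(x^{-1}y)\,\Xi(y)\,dy=\int b(g)\int_K\Xi(xkg)\,dk\,dg=\beta\,\Xi(x).$$
The Schur test gives $\|T_R\|\leq\beta$. The same argument, with $b$ restricted to $|g|>R$, gives $\|T_\infty-T_R\|\leq\eta_R$. Moreover $T_\infty\geq0$, because for continuous $\xi$ of compact support,
$$(T_\infty\xi,\xi)=\Big\|\int(\sigma(y)\otimes1)\,\xi(y)\,dy\Big\|^2 .$$
Hence the spectrum of $T_R$ lies in $[-\eta_R,\beta]$, and $\|\beta-T_R\|\leq\beta+\eta_R$.

{\bf Step 2.} Fix $R<\infty$. Constants may now depend on $R$. For $z\in U\otimes H_\tau$, consider the continuous function
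$$c_z(x)=(1\otimes P_W\tau(x))z\in U\otimes W .$$
The formula for $T_R$ makes sense on such functions, and
$$c_{A_Rz}=T_Rc_z,\qquad (z,w)=(c_z(1),w),\qquad c_w(x)=(1\otimes h(x))w .$$
For $j\geq1$, let $\xi_j$ equal $c_w$ on the ball $|x|\leq(2j+2)R$ and $0$ elsewhere. The bound on $h$ and Theorem \ref{standard}(1) give $\|\xi_j\|_2\leq Cj^{r/2}$. The value $(T_R^m\xi)(1)$ depends only on the restriction of $\xi$ to $|x|\leq mR$. Also $\|(T_R\xi)(1)\|\leq C\|\xi\|_2$ by Cauchy--Schwarz. Therefore
$$\big(A_R^2(\beta-A_R)^{2j}w,w\big)=\big((T_R^2(\beta-T_R)^{2j}\xi_j)(1),w\big)\leq Cj^{r/2}(\beta+\eta_R)^{2j}.$$
Let $\mu$ be the spectral measure of $A_R$ at $w$, and let $a>\eta_R$. The left side is
$$\int\lambda^2(\beta-\lambda)^{2j}\,d\mu(\lambda)\geq a^2(\beta+a)^{2j}\,\mu((-\infty,-a]).$$
Letting $j\to\infty$ forces $\mu((-\infty,-a])=0$. Thus $(A_Rw,w)\geq-\eta_R\|w\|^2$. Now let $R\to\infty$.
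\end{pf}

\subsection{Positivity of $(,)_\pi$}
\begin{thm}\label{semi}
Suppose $\pi$ has growth $\nu=\nu(G,G')\geq-1$. Then $(,)_\pi$ is positive semidefinite on $\mc S\otimes\pi^c$.
\end{thm}
\begin{pf}
If $G$ is compact, integration over $MG$ is a positive multiple of an orthogonal projection, and we are done. Otherwise $\kappa\geq1$. Let $\ell$ be the integer with
$$\kappa-1\leq\ell\leq\kappa-\tfrac12 .$$
The hypothesis $\nu\geq-1$ says that $\frac{d'}2\geq\kappa-1$. At least one of $\frac{d'}2$ and $\kappa$ is an integer, so $2\ell\leq d'$. We may therefore split $V'$ as an orthogonal sum $V_1'\oplus V_2'$ with $\dim V_1'=2\ell$.

Let $(\omega_i,\mc S_i)$ be the oscillator representation attached to $V\otimes V_i'$. Let $\hat G$ be the fiber product of the two corresponding double covers of $G$. It covers $MG$, and on it $\omega=\omega_1\otimes\omega_2$. Take
$$\tau=\omega_1,\qquad\sigma=\omega_2\otimes\pi^c .$$
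By Lemma \ref{osc}, the matrix coefficients of $\tau$ on $\mc S_1$ are bounded by multiples of
$$e^{-\ell|g|}\leq e^{-\rho(g)}.$$
By the same lemma and the growth of $\pi$ with $\ve=\frac14$, those of $\sigma$ on $\mc S_2\otimes\pi^c$ are bounded by multiples of
$$e^{-(\frac{d'}2-\ell)|g|}\,e^{-\rho(g)+(\nu+\frac14)|g|}=e^{-\rho(g)-(\kappa-\ell-\frac14)|g|}\leq e^{-\rho(g)-\frac14|g|}.$$
Each $w$ in the algebraic tensor product $(\mc S_2\otimes\pi^c)\otimes\mc S_1$ lies in some $U\otimes W$ with $U\subset\mc S_2\otimes\pi^c$ and $W\subset\mc S_1$ finite dimensional. So $(w,w)_\pi\geq0$ by Lemma \ref{positive}. Since $\mc S_1\otimes\mc S_2$ is dense in $\mc S$, the theorem follows by continuity.
\end{pf}

\section{Application to Quantum Induction}
\subsection{Proof of Theorem \ref{one}}
Convergence and positivity are Theorems \ref{estimate} and \ref{semi}. Suppose $(,)_\pi\neq0$. Let $E$ be $\mc P\otimes\pi^c$ modulo the radical. It is a nonzero $(\f g',K')$-module with an invariant inner product.

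We first identify $E$. For $x,y\in\mc P\otimes\pi^c$, $k\in K$ and $X\in\f g$,
$$(kx,y)_\pi=(x,y)_\pi,\qquad(Xx,y)_\pi=0 .$$
The first identity is the invariance of Haar measure. For the second, $F(g)=(gx,y)$ and its derivative $XF(g)=(gXx,y)$ are both integrable, so
$$0=\int\big(F(g\exp X)-F(g)\big)\,dg=\int_0^1\!\!\int XF(g\exp aX)\,dg\,da=\int XF(g)\,dg .$$
Thus, for fixed $y$, the map $\phi\mapsto(\phi\otimes\cdot\,,y)_\pi$ is a $(\f g,K)$-map from $\mc P$ to the contragredient of $\pi^c$, which is $\pi$. It vanishes on the subspace $\mc N$ of Theorem \ref{duality}. Consequently $E$ is a quotient of the space of coinvariants
$$(\mc P/\mc N\otimes\pi^c)_{\f g,K}\cong(\pi\otimes\pi^c)_{\f g,K}\otimes\Theta(\pi)\cong\Theta(\pi),$$
where the last step is Schur's lemma. Being admissible, unitary and of finite length, $E$ is a direct sum of irreducible modules. Since $\Theta(\pi)$ has only one maximal proper submodule, $E$ is irreducible and $E\cong\theta(\pi)$.

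It remains to bound the matrix coefficients of $E$. Let $H$ be the Hilbert space obtained from $\mc S\otimes\pi^c$ by dividing out the null vectors and completing. The maps $\mc S\to H$ given by $\phi\mapsto\phi\otimes v$ are continuous. Hence $MG'$ acts on $H$ by a continuous unitary representation, and $E$ is a dense $(\f g',K')$-submodule of smooth vectors. Each $K'$-isotypic subspace of $E$ is finite dimensional and dense in the corresponding subspace of $H$. So $E$ is the Harish-Chandra module of $H$. Its matrix coefficients are therefore finite sums of the functions
$$g'\mapsto(\omega(g')\phi\otimes v,\psi\otimes u)_\pi .$$
By Theorem \ref{estimate}, $E$ has growth $\nu$. Q.E.D.

\subsection{Proof of the Main Theorem}
Let $G\to G'\to G''$ be either of the two strings. Put $\nu_1=\nu(G,G')$ and $\nu_2=\nu(G',G'')$. The hypotheses of the first half give
$$-\frac12\ \leq\ \nu_1=n-\frac{p+q}2\ \leq\ \frac{p'+q'}2-n-1=\nu_2,$$
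and the parity condition matches the two covers of $Sp_{2n}(\mb R)$. The hypotheses of the second half give
$$0\ \leq\ \nu_1=\frac{p+q}2-n-1\ \leq\ n'-\frac{p+q}2=\nu_2 .$$
By Theorem \ref{standard}(3), $\pi$ has growth $\nu_1$. By Theorem \ref{one}, $\pi'=\theta_s(\pi)$ is irreducible and unitary of growth $\nu_1$. This proves (1). Since $\nu_1\leq\nu_2$, the representation $\pi'$ also has growth $\nu_2$, and Theorem \ref{standard}(3) gives (2). Applying Theorem \ref{one} to $\pi'$ and the pair $(G',G'')$ gives (3). Q.E.D.

\subsection{Longer Strings}
The argument can be repeated along any alternating string $G_1\to G_2\to\cdots\to G_m$ in which the orthogonal groups have sizes of one parity and
$$-1\leq\nu(G_1,G_2)\leq\nu(G_2,G_3)\leq\cdots\leq\nu(G_{m-1},G_m).$$
Starting from a unitary $\pi\in\mc R_{ss}(G_1,G_2)$, the iterated lift by $\theta_s$ is irreducible and unitary, or zero. This contains the multi-step quantum inductions of Section 7.3 of \cite{comp}.

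\begin{thebibliography}{99}
\bibitem{ab} J. Adams, D. Barbasch, Genuine representations of the metaplectic group, {\it Compositio Math.} 113 (1998), 23--66.
\bibitem{bmsz} D. Barbasch, J.-J. Ma, B. Sun, C.-B. Zhu, Special unipotent representations of real classical groups: construction and unitarity, arXiv:1712.05552.
\bibitem{cm} W. Casselman, D. Mili\v ci\'c, Asymptotic behavior of matrix coefficients of admissible representations, {\it Duke Math. J.} 49 (1982), 869--930.
\bibitem{chh} M. Cowling, U. Haagerup, R. Howe, Almost $L^2$ matrix coefficients, {\it J. Reine Angew. Math.} 387 (1988), 97--110.
\bibitem{hls} M. Harris, J.-S. Li, B. Sun, Theta correspondences for close unitary groups, in {\it Arithmetic Geometry and Automorphic Forms}, Adv. Lect. Math. 19, International Press, 2011, 265--307.
\bibitem{theta} H. He, Theta correspondence I. Semistable range: construction and irreducibility, {\it Commun. Contemp. Math.} 2 (2000), 255--283.
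\bibitem{unit} H. He, Unitary representations and theta correspondence for type I classical groups, {\it J. Funct. Anal.} 199 (2003), 92--121.
\bibitem{comp} H. He, Compositions of theta correspondences, {\it Adv. Math.} 190 (2005), 225--263; arXiv:math/0210370. Numbering refers to the arXiv version.
\bibitem{herz} C. Herz, Sur le ph\'enom\`ene de Kunze--Stein, {\it C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 491--493.
\bibitem{howe} R. Howe, Transcending classical invariant theory, {\it J. Amer. Math. Soc.} 2 (1989), 535--552.
\bibitem{knapp} A. Knapp, {\it Representation Theory of Semisimple Groups}, Princeton University Press, 1986.
\bibitem{li} J.-S. Li, Singular unitary representations of classical groups, {\it Invent. Math.} 97 (1989), 237--255.
\bibitem{lw} Z. Li, S. Wang, Compatibility of theta lifts and tempered condition, arXiv:2209.10919.
\bibitem{wallach} N. Wallach, {\it Real Reductive Groups I}, Academic Press, 1988.
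\bibitem{zhu} C.-B. Zhu, Lectures on local theta correspondence, arXiv:2511.07849.
\end{thebibliography}
\end{document}
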